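\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\HE}{\mathrm{HE}}

\title{Truthful Allocation of Indivisible Goods with Polylogarithmic Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study truthful-in-expectation mechanisms that allocate $m$ indivisible goods among $n$ agents with additive valuations, without payments. The aim is to make every realized allocation envy-free up to $c$ goods, with $c$ as small as possible. The best previous general guarantee, due to Bu and Tao, is $c=O(\sqrt n)$.

We introduce Harmonic Exchange, a truthful and ex-ante envy-free mechanism with $c=O(\log n\log m)$. For polynomially many goods, this is an exponential improvement. If envy by a factor $1+\varepsilon$ is also tolerated, the mechanism achieves $c=O(\log n\log(n/\varepsilon))$ for any number of goods. The same bounds hold for chores.

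We also prove that the order $\log n\log m$ is optimal among all mechanisms that exchange probability shares according to a fixed proper score, whenever $n^{12}\le m\le 2^{n^{1/5}}$. Both bounds weight scales equally, as does the harmonic-weight argument that Lou and Luo used for multi-resource allocation. Whether a mechanism outside this class achieves constant $c$ remains open.
\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute indivisible goods among agents whose values are private. Some envy is unavoidable, so the usual requirement is that it disappear after a few goods are removed from the envied bundle. If valuations are known, removing one good suffices~\cite{LMMS,Budish}. If they must be elicited, no deterministic truthful mechanism that allocates all goods has this guarantee, even for two agents~\cite{ABCM}.

Randomization offers a way around this obstacle. An additive agent's expected utility depends only on its marginal probability of receiving each good. A mechanism can therefore choose these marginals truthfully and then use the reports freely to implement them by a fair lottery. Three properties are desirable:
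(1) Truthfulness in expectation (TIE): a false report never raises expected utility;
(2) Ex-ante envy-freeness: no agent prefers another's random bundle in expectation; and
(3) Ex-post envy-freeness up to $c$ goods (EF$c$): in every outcome, any envy can be eliminated by removing at most $c$ goods.

Bu and Tao~\cite{BT} initiated the study of this combination of truthfulness and ex-post fairness. They obtained EF1 for two agents and a slightly weaker guarantee for three. For $n$ agents they obtained $c=O(\sqrt n)$, which to our knowledge is the best general bound. This is the guarantee of \emph{equal division}: partition the goods into $n$ bundles that every agent regards as nearly equal~\cite{MS}, and assign the bundles at random.

The gap between $1$ and $\sqrt n$ raises two questions. Does truthfulness force a polynomial amount of envy, or is this an artifact of marginals that ignore the reports? If the marginals may respond to the reports through a fixed scoring rule, what is the best possible guarantee?

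\subsection{Our Contributions}

Our score borrows its weights from an argument of Lou and Luo~\cite{LL}. To prove a lower bound for strategy-proof multi-resource allocation, they draw the index $k$ of a deviating agent with probability proportional to $1/k$. Every scale of $k$ then carries the same weight, and one resource budget cannot serve all scales well. We find a similar budget in our problem: the range of a score must be shared among the possible scales of a valuation. Harmonic weights both limit what a fixed score can do and show how to build an optimal one.

\emph{Polylogarithmic envy.}
Our main mechanism, Harmonic Exchange ($\HE$), is TIE, ex-ante envy-free, and ex-post EF$c$ with $c=O(\log n\log m)$. It makes each agent prefer its own marginals to another's by an amount that grows with their disagreement. The rounding error between the two agents is controlled by the same disagreement, and the preference absorbs it. The bound improves on $O(\sqrt n)$ whenever $\log m=o(\sqrt n/\log n)$, and it is $O(\log^2 n)$ for polynomially many goods. For arbitrary $m$, removing $O(\log n\log(n/\varepsilon))$ goods reduces envy to a factor $1+\varepsilon$.

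\emph{A matching lower bound for fixed scores.}
The mechanism belongs to the class of exchange mechanisms, which also contains equal division. We show that every mechanism in this class needs $c=\Omega(\log n\log m)$ when $n^{12}\le m\le 2^{n^{1/5}}$, however its marginals are rounded. This determines the optimal order for the class in that range. We do not decide whether general TIE mechanisms can achieve EF1, but our bound shows that fixed scores cannot.

\emph{Chores.}
Reversing the direction of exchange gives the same upper bounds when the items are costly.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model. Section~\ref{sec:exchange} defines exchange mechanisms and states their limitation. Section~\ref{sec:he} presents and analyzes $\HE$. Section~\ref{sec:chores} treats chores, and Section~\ref{sec:con} concludes. The two longer proofs are in the appendices.

\subsection{Further Related Work}

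Without incentive constraints, ex-ante envy-freeness and ex-post EF1 are compatible~\cite{AFSV}. Truthful random assignment of nearly equal bundles goes back to Mossel and Tamuz~\cite{MT}. For the maximin share, Babaioff, Feige, and Manaker Morag~\cite{BFM} give a TIE mechanism with ex-post guarantee $1/(H_{n-1}+2)$, and Ma, Tao, and Wang~\cite{MTW} obtain a constant. Share guarantees of this kind do not bound ex-post envy. Other recent work assumes random valuations~\cite{GNS,HPZ}, whereas our guarantees hold for every profile.

Exchange mechanisms are not new. They are the competitive scoring rules of Kilgour and Gerchak~\cite{KG}, which Freeman et al.~\cite{FWVP} brought to fair division. Shende and Purohit~\cite{SP} study related pairwise exchanges for random assignment. Our rounding lemma combines established discrepancy techniques: iterated rounding~\cite{BF}, blocks along a permutation~\cite{Bohus}, and potential-guided walks~\cite{LRR,BLV}. It is closest to a theorem of Bansal~\cite{Bansal}, which gives similar bounds with high probability. We need them in every outcome, so we include a proof. The random matrix in our lower bound is in the spirit of~\cite{CLS}. Lou and Luo report that Fithian, Niazadeh, and Nuti~\cite{FNN} found the harmonic-weight argument independently.

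\section{Preliminaries}\label{sec:prelim}

\paragraph{Allocations.}
Let $N$ be a set of $n\ge2$ agents and $M$ a set of $m\ge2$ goods. Agent $i$ has an additive \emph{valuation} $v_i\in\mathbb R_{\ge0}^M$. An \emph{allocation} $X=(X_1,\dots,X_n)$ is a partition of $M$. We identify bundles with their indicator vectors, so $v_i(X_j)=v_i\cdot X_j$. A \emph{fractional allocation} consists of nonnegative vectors $x_1,\dots,x_n$ with sum $\one$. We write $\|\cdot\|$ for the Euclidean norm and $H_K=\sum_{k=1}^K1/k$.

\paragraph{Mechanism.}
A \emph{mechanism} maps reported valuations to a random allocation $X$. Its \emph{marginals} are $x_i=\E[X_i]$. Equal division has marginals $x_i=\one/n$.

\paragraph{Properties.}
We use one incentive property and two fairness properties.

\begin{definition}[Truthfulness in Expectation (TIE)]
A mechanism is \emph{TIE} if, for every agent $i$ and all reports of the others, reporting $v_i$ maximizes $v_i\cdot x_i$.
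\end{definition}

\begin{definition}[Ex-Ante Envy-Freeness]
A mechanism is \emph{ex-ante envy-free} if $v_i\cdot x_i\ge v_i\cdot x_j$ for every profile and all $i,j$.
\end{definition}

\begin{definition}[Ex-Post Envy-Freeness up to $c$ Goods]
An allocation is \emph{$(1+\varepsilon)$-EF$c$} if for all $i,j$ there is $S\subseteq X_j$ with $|S|\le c$ and
\[
v_i(X_j\setminus S)\le(1+\varepsilon)\,v_i(X_i).
\]
For $\varepsilon=0$ we write \emph{EF$c$}. A mechanism has this property \emph{ex post} if, on every profile, every allocation in its support does.
\end{definition}

\section{Exchange Mechanisms}\label{sec:exchange}

We first describe a simple way to make the marginals respond to the reports. We then bound what it can achieve. The reason for the bound guides the design in Section~\ref{sec:he}.

\subsection{The exchange framework}

A \emph{proper score} is a map $s:\mathbb R_{\ge0}^M\to[0,1]^M$ with $v\cdot s(v)\ge v\cdot s(w)$ for all $v,w$. It may depend on $n$ and $m$. Given a profile, put $s_i=s(v_i)$ and $\bar s=\frac1n\sum_is_i$.

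\begin{definition}[Exchange mechanism]
An \emph{exchange mechanism} with proper score $s$ and rate $\alpha\in[0,\frac n{n-1}]$ is any mechanism whose marginals are
\begin{equation}\label{eq:exchange}
x_i=\frac1n\bigl(\one+\alpha(s_i-\bar s)\bigr).
\end{equation}
\end{definition}

The lottery implementing these marginals may depend on the reports in any way. Equal division is the case $\alpha=0$.

\begin{lemma}\label{lem:exchange}
Equation~\eqref{eq:exchange} defines a fractional allocation, and every exchange mechanism is TIE and ex-ante envy-free.
\end{lemma}

\begin{proof}
The vectors $s_i-\bar s$ sum to zero and have entries at least $-(n-1)/n$, which gives feasibility. The report of agent $i$ enters $x_i$ only through the term $\alpha(n-1)s_i/n^2$, so properness gives TIE. Finally, $v_i\cdot(x_i-x_j)=\frac\alpha n\,v_i\cdot(s_i-s_j)\ge0$. \qed
\end{proof}

We call $v_i\cdot(x_i-x_j)$ the \emph{margin} of $i$ over $j$. Rounding errors smaller than the margin create no envy.

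\paragraph{Example 1.}
Take $v_1=(4,3)$, $v_2=(3,4)$, the spherical score $s(v)=v/\|v\|$, and $\alpha=1$. Then $x_1=(0.55,0.45)$ and $x_2=(0.45,0.55)$. Each agent has margin $1/10$.

\subsection{The limitation of fixed scores}

A proper score cannot give large margins at all scales at once.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n$ be sufficiently large and $n^{12}\le m\le2^{n^{1/5}}$. Every ex-post EF$c$ exchange mechanism has $c=\Omega(\log n\log m)$. For equal division, $c=\Omega(n^{1/5})$ for every $m\ge n^2$.
\end{theorem}

\begin{proof}[sketch]
Consider a random valuation that has values $1$ and $2$ on a $\rho$-fraction of the goods. Properness implies that the gap between the average scores of the two kinds of goods, summed over dyadic $\rho$, is at most $3$. Hence the gap is $O(1/\log m)$ at some scale. Inside a common valuation of that scale, we hide $nL$ goods on which the agents disagree. The average margin is then $O(L/\log m)$. For a suitable pattern of disagreement, every EF$c$ allocation needs average margin $\Omega(\sqrt{L\log n})-2c$. Optimizing $L$ gives the bound. The full proof is in Appendix~\ref{app:lower}.
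\end{proof}

\section{Harmonic Exchange}\label{sec:he}

We now match Theorem~\ref{thm:lower}. We construct the score, state the rounding lemma, and then combine them.

\subsection{The harmonic score}

For an integer $k\ge1$, let $B_k=\{z\in[0,1]^M:\|z\|^2\le k\}$. For $u\in\mathbb R^M_{\ge0}$, define $z^k(u)\in B_k$ as follows. If $u$ has at most $k$ positive entries, $z^k(u)$ is the indicator of its support. Otherwise,
\[
z^k_g(u)=\min\{1,u_g/\theta\},
\]
where $\theta>0$ is the unique level with $\|z^k(u)\|^2=k$.

The vector $z^k(u)$ maximizes $u\cdot z$ over $B_k$. This is clear in the first case. In the second, it maximizes $u\cdot z-\frac\theta2\|z\|^2$ over the cube and has squared norm exactly $k$. In both cases, $z_g^k(u)$ is a nondecreasing function of $u_g$ across goods and vanishes when $u_g=0$.

\paragraph{Example 1 continued.}
Replace each good by $q$ copies and use the score $z^k$. The margin is $\sqrt q/10$ for $k=1$, it is $q/10$ for $k=q$, and it is zero for $k\ge2q$. The right budget thus depends on the valuation. We cannot let the agent choose it, since a larger budget is always at least as attractive. We instead average over budgets with harmonic weights.

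\medskip
We also set aside each agent's best goods, so that it does not give up many small goods for a small chance of a large one. Fix integers $t,K\ge1$. The \emph{head} $T(v)$ consists of the $\min\{t,m\}$ goods of highest value, with ties broken by index. The \emph{tail} of $v$ is the vector $u$ obtained by setting the values in $T(v)$ to zero.

\begin{definition}[Harmonic score]
For a valuation $v$ with tail $u$, let
\[
s(v)=\one_{T(v)}+\frac1{H_K}\sum_{k=1}^K\frac{z^k(u)}k .
\]
\end{definition}

\begin{lemma}\label{lem:proper}
The harmonic score is proper.
\end{lemma}

\begin{proof}
Each $z^k(u)$ vanishes on $T(v)$, so $s(v)\in[0,1]^M$. Let $w$ have tail $u'$, and fix $k$. Rearrange the entries of $\one_{T(w)}+z^k(u')$ so that larger entries are on goods that $v$ ranks higher. This does not decrease the inner product with $v$. The result has the form $\one_{T(v)}+z$, where $z\in B_k$ vanishes on $T(v)$. Since $v\cdot z=u\cdot z\le u\cdot z^k(u)=v\cdot z^k(u)$, we get
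\[
v\cdot\bigl(\one_{T(w)}+z^k(u')\bigr)\le v\cdot\bigl(\one_{T(v)}+z^k(u)\bigr).
\]
Averaging over $k$ with weights $1/(kH_K)$ proves the lemma. \qed
\end{proof}

For a tail $u\ne0$, put $\lambda=\max_gu_g$, and call $r=\|u\|^2/\lambda^2\in[1,m]$ its \emph{effective size}. The next lemma splits $u$ into a part that is ordered like another agent's tail and a disagreement $d$. The margin grows with $\|d\|^2$.

\begin{lemma}[Margin]\label{lem:margin}
Let $v,w$ have tails $u\ne0$ and $u'$, and let $\lambda,r$ be those of $u$. Then $u\cdot(s(v)-s(w))\ge-\lambda t$. If $r\le K$, there are $k\le K$, $\theta\in[\lambda,3\lambda/2]$, and $d\in[-1,1]^M$ such that
\[
u=\theta\bigl(z^k(u')+d\bigr),
\qquad
u\cdot\bigl(s(v)-s(w)\bigr)\ge\frac{\lambda\|d\|^2}{4H_K}-\lambda t .
\]
\end{lemma}

\begin{proof}
Put $d^k=z^k(u)-z^k(u')\in[-1,1]^M$. We have $u\cdot\one_{T(v)}=0$ and $u\cdot\one_{T(w)}\le\lambda t$, so
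\begin{equation}\label{eq:sum}
u\cdot\bigl(s(v)-s(w)\bigr)\ge\frac1{H_K}\sum_{k=1}^K\frac{u\cdot d^k}k-\lambda t .
\end{equation}
Every summand is nonnegative by the optimality of $z^k(u)$. This proves the first claim.

Suppose $r\le K$, and let $W$ be the set of integers $k$ with $\lfloor r\rfloor/2<k\le\lfloor r\rfloor$. Then $\sum_{k\in W}1/k\ge1/2$, and every $k\in W$ satisfies $r/2<k\le r$. For such $k$, the level $\theta_k=\|u\|/\sqrt k$ lies in $[\lambda,\sqrt2\lambda]$. Hence $u/\theta_k$ lies in the cube and has squared norm $k$, so $z^k(u)=u/\theta_k$. Since $\|z^k(u')\|^2\le k$,
\[
u\cdot d^k=\theta_k\bigl(k-z^k(u)\cdot z^k(u')\bigr)\ge\frac{\theta_k}2\|d^k\|^2\ge\frac\lambda2\|d^k\|^2 .
\]
Choose $k\in W$ minimizing $\|d^k\|$, and set $d=d^k$ and $\theta=\theta_k$. Keeping only the terms of~\eqref{eq:sum} in $W$ gives the second claim. \qed
\end{proof}

\subsection{Rounding with exact marginals}

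A \emph{test} is a pair $(j,a)$ with $j\in N$ and $a\in[-1,1]^M$. Its \emph{error} in an allocation $X$, relative to a fractional allocation $x$, is $|a\cdot(X_j-x_j)|$. The following lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}[Rounding]\label{lem:round}
Fix a fractional allocation $x$, an ordering of $M$ for each agent, at most $R\ge1$ tests, and $0<\eta\le1/64$. There is a random allocation $X$ with marginals $x$ such that, in every outcome, the error of each test $(j,a)$ is
\begin{enumerate}
\item[(a)] at most $4R$;
\item[(b)] at most $64\eta\sum_ga_g^2x_{jg}+\Lambda$, where $\Lambda=\ln(2R)/\eta+3$;
\item[(c)] at most $P=15\log_2(4R)$, if $a$ is nonnegative and nonincreasing along the ordering of $j$.
\end{enumerate}
\end{lemma}

\subsection{The mechanism}

Fix $\varepsilon\in[0,1]$, and set
\[
R=4n^2,\qquad K=\min\{m,\lceil16nR/\varepsilon\rceil\},\qquad \eta=\frac1{2000H_K},
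\]
where $K=m$ if $\varepsilon=0$. With $\Lambda$ and $P$ as in Lemma~\ref{lem:round}, let
\[
\tau=\lceil10(\Lambda+P)\rceil,\qquad t=n\tau .
\]
These parameters do not depend on the reports, and $\tau=O(\log n\log K)$. We have not optimized the constants.

For a profile, let $T_i$ and $u_i$ be the head and tail of $v_i$. If $u_i\ne0$, let $\lambda_i$ and $r_i$ be its largest entry and effective size. If also $r_i\le K$, let $k_{ij},\theta_{ij},d_{ij}$ be given by Lemma~\ref{lem:margin} for the pair $v_i,v_j$.

\begin{definition}[Harmonic Exchange]\label{def:he}
The mechanism $\HE_\varepsilon$ proceeds as follows.
\begin{enumerate}
\item Compute the harmonic scores and set $x_i=\frac1n\bigl(\one+\frac14(s_i-\bar s)\bigr)$.
\item For all $i,j\in N$, including $i=j$, form those of the following tests that are defined:
\[
(j,\one_{T_i}),\qquad(j,u_i/\lambda_i),\qquad(j,d_{ij}),\qquad(j,z^{k_{ij}}(u_j)).
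\]
\item For each $j$, order the goods by nonincreasing $u_j$. Return the random allocation of Lemma~\ref{lem:round}.
\end{enumerate}
\end{definition}

There are at most $R$ tests, and the marginals satisfy
\begin{equation}\label{eq:range}
\frac3{4n}\le x_{jg}\le\frac5{4n}.
\end{equation}

\paragraph{Implementation.}
The levels defining $z^k$ can be found after sorting. The rounding takes $O(nm+n^4)$ steps in expectation, each requiring elementary linear algebra. Thus $\HE_\varepsilon$ uses an expected polynomial number of operations on real numbers, including square roots, exponentials, logarithms, and biased coin flips. We do not analyze bit complexity.

\subsection{Analysis of Harmonic Exchange}

We show that every bundle contains $\Theta(\tau)$ goods from every full head. These goods and the margin together cover the rounding error on the tail. Write
\[
\mu_{ij}=\frac{u_i\cdot(s_i-s_j)}{4n},
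\qquad
e_{ij}=|u_i\cdot(X_j-x_j)|+|u_i\cdot(X_i-x_i)|.
\]

\begin{lemma}\label{lem:outcome}
In every outcome and for all $i,j$, we have $|X_j\cap T_i|\le2\tau$. If $u_i\ne0$, then also
\[
v_i(X_j\cap T_i)\ge\frac{\lambda_i\tau}2,
\qquad
e_{ij}-\mu_{ij}\le\frac{\lambda_i\tau}2+\varepsilon\min_{l\in N}u_i\cdot X_l .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:range}, $\one_{T_i}\cdot x_j\le5\tau/4$. Lemma~\ref{lem:round}(b) bounds the error of $(j,\one_{T_i})$ by $80\eta\tau+\Lambda\le\tau/4$. Hence $|X_j\cap T_i|\le2\tau$.

Suppose $u_i\ne0$, and write $\lambda=\lambda_i$. Then $|T_i|=t$, so $\one_{T_i}\cdot x_j\ge3\tau/4$ and $|X_j\cap T_i|\ge\tau/2$. Every good in $T_i$ is worth at least $\lambda$ to agent $i$, which gives the second claim. For the third, we distinguish two cases.

\emph{Case $r_i\le K$.}
Write $d=d_{ij}$ and $z=z^{k_{ij}}(u_j)$, so that $u_i=\theta_{ij}(z+d)$. The tests $(j,z)$ and $(i,u_i/\lambda)$ satisfy the condition of Lemma~\ref{lem:round}(c), so each has error at most $P$. By part~(b) and~\eqref{eq:range}, the test $(j,d)$ has error at most $80\eta\|d\|^2/n+\Lambda$. Therefore
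\[
e_{ij}\le\frac{3\lambda}2\Bigl(P+\frac{80\eta\|d\|^2}n+\Lambda\Bigr)+\lambda P
\le\frac{\lambda\|d\|^2}{16nH_K}+\frac{\lambda\tau}4,
\]
where we used $120\eta\le1/(16H_K)$ and $\frac52(\Lambda+P)\le\tau/4$. Lemma~\ref{lem:margin} gives
\[
\mu_{ij}\ge\frac{\lambda\|d\|^2}{16nH_K}-\frac{\lambda\tau}4 .
\]
The disagreement terms cancel, and $e_{ij}-\mu_{ij}\le\lambda\tau/2$.

\emph{Case $r_i>K$.}
Here $K<m$, so $\varepsilon>0$ and $r_i>16nR/\varepsilon$. Lemma~\ref{lem:round}(a) gives $e_{ij}\le8R\lambda$, and Lemma~\ref{lem:margin} gives $\mu_{ij}\ge-\lambda\tau/4$. Since $u_i\cdot\one\ge\|u_i\|^2/\lambda=\lambda r_i$, every bundle satisfies
\[
u_i\cdot X_l\ge\frac{3\lambda r_i}{4n}-4R\lambda\ge\frac{12R\lambda}\varepsilon-4R\lambda\ge\frac{8R\lambda}\varepsilon .
\]
Thus $e_{ij}\le\varepsilon\min_lu_i\cdot X_l$, and the claim follows. \qed
\end{proof}

\begin{theorem}[Main guarantee]\label{thm:main}
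For every $\varepsilon\in[0,1]$, the mechanism $\HE_\varepsilon$ is TIE, ex-ante envy-free, and ex-post $(1+\varepsilon)$-EF$c$ with
\[
c=O\bigl(\log n\cdot\log\min\{m,n/\varepsilon\}\bigr).
\]
In particular, $\HE_0$ is ex-post EF$c$ with $c=O(\log n\log m)$.
\end{theorem}

\begin{proof}
The rounding preserves the marginals exactly. By Lemma~\ref{lem:proper}, $\HE_\varepsilon$ is therefore an exchange mechanism with rate $1/4$, and Lemma~\ref{lem:exchange} gives the first two properties.

Fix an outcome and agents $i,j$. Let $S=X_j\cap T_i$. Then $|S|\le2\tau$ and $v_i(X_j\setminus S)=u_i\cdot X_j$. If $u_i=0$, no envy remains. Otherwise, $u_i\cdot(x_i-x_j)=\mu_{ij}$, and Lemma~\ref{lem:outcome} yields
\[
u_i\cdot X_j\le u_i\cdot X_i+e_{ij}-\mu_{ij}
\le(1+\varepsilon)\,u_i\cdot X_i+v_i(X_i\cap T_i)
\le(1+\varepsilon)\,v_i(X_i).
\]
The theorem holds with $c=2\tau$. \qed
\end{proof}

Together with Theorem~\ref{thm:lower}, this determines the power of fixed scores.

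\begin{corollary}[Optimal order]
For $n^{12}\le m\le2^{n^{1/5}}$, the least $c$ for which some exchange mechanism is ex-post EF$c$ is $\Theta(\log n\log m)$.
\end{corollary}

\section{Beyond Goods}\label{sec:chores}

Suppose now that the items are chores and $v_i\ge0$ is a vector of costs. TIE and ex-ante envy-freeness are defined with agents minimizing cost. An allocation is $(1+\varepsilon)$-EF$c$ if for all $i,j$ there is $S\subseteq X_i$ with $|S|\le c$ and $v_i(X_i\setminus S)\le(1+\varepsilon)v_i(X_j)$.

\begin{theorem}
The guarantees of Theorem~\ref{thm:main} can also be achieved for chores.
\end{theorem}

\begin{proof}
In Definition~\ref{def:he}, use $x_i=\frac1n\bigl(\one-\frac14(s_i-\bar s)\bigr)$. The score now enters with a negative sign, so the proof of Lemma~\ref{lem:exchange} gives TIE and ex-ante envy-freeness for costs. The proof of Lemma~\ref{lem:outcome} uses the marginals only through~\eqref{eq:range}, which still holds.

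Let $S=X_i\cap T_i$, so $|S|\le2\tau$ and $v_i(X_i\setminus S)=u_i\cdot X_i$. We may assume $u_i\ne0$. Now $u_i\cdot(x_j-x_i)=\mu_{ij}$, and hence
\[
u_i\cdot X_i\le u_i\cdot X_j+e_{ij}-\mu_{ij}
\le(1+\varepsilon)\,u_i\cdot X_j+v_i(X_j\cap T_i)\le(1+\varepsilon)\,v_i(X_j).
\]
This is the required inequality. \qed
\end{proof}

\section{Conclusion}\label{sec:con}

We asked how much ex-post envy truthfulness in expectation requires. Harmonic Exchange shows that removing $O(\log n\log m)$ goods always suffices, so polynomial envy is avoidable unless the number of goods is exponential in a power of $n$. Averaging over scales also shows that no fixed score does better over a wide range of $m$.

Two questions remain. The first is whether exact EF$c$ is possible with $c$ polylogarithmic in $n$ alone. The second is whether EF1, or EF$c$ for a constant $c$, is possible for all $n$. By Theorem~\ref{thm:lower}, a positive answer to either must go beyond fixed scores, for example by letting an agent's score depend on the other reports.

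\section*{AI Assistance Disclosure}
This paper, including its proofs, was produced by an AI system.

\appendix

\section{Proofs for Exchange Mechanisms}\label{app:lower}

We first find a scale at which the score responds weakly. We then construct a hard pattern of disagreement and hide it at that scale.

\subsection{A scale with a weak response}

Fix a proper score $s$, and put $\ell=\log_2m$. For $\rho\in(0,1]$, let $w$ have independent entries, equal to $1$ and to $2$ with probability $\rho/2$ each, and to $0$ otherwise. For $y\in\{1,2\}$, define
\[
a_y(\rho)=\frac1m\sum_{g\in M}\E[s_g(w)\mid w_g=y].
\]

\begin{lemma}\label{lem:scale}
There is $\rho\ge m^{-1/2}$ with $a_2(\rho)-a_1(\rho)\le6/\ell$.
\end{lemma}

\begin{proof}
Let $U=\{g:w_g>0\}$ and $U_2=\{g:w_g=2\}$. These sets contain each good independently with probability $\rho$ and $\rho/2$, respectively. Put
\[
A(\rho)=\frac{\E[\one_U\cdot s(\one_U)]}{\rho m}\in[0,1].
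\]
Properness gives $\one_{U_2}\cdot s(w)\le\one_{U_2}\cdot s(\one_{U_2})$. Taking expectations, $a_2(\rho)\le A(\rho/2)$. Properness also gives $w\cdot s(w)\ge w\cdot s(\one_U)$. Since $\E[w\mid U]=\frac32\one_U$, we get $2a_2(\rho)+a_1(\rho)\ge3A(\rho)$. Hence
\[
a_2(\rho)-a_1(\rho)\le3\bigl(A(\rho/2)-A(\rho)\bigr).
\]
Give equal weight to the scales $\rho=2^{-p}$ with $0\le p<\lceil\ell/2\rceil$; this is the dyadic form of harmonic weighting. The right-hand sides telescope to at most $3$, so one of these scales satisfies the claim. \qed
\end{proof}

\subsection{A hard pattern of disagreement}

\begin{lemma}\label{lem:matrix}
There is a constant $\beta>0$ with the following property. For sufficiently large $n$ and every integer $L\in[\ln n,n^{0.45}]$, there is a matrix $Y\in\{1,2\}^{n\times nL}$ such that, for every partition $(D_1,\dots,D_n)$ of its columns and all reals $o_1,\dots,o_n$, the numbers $V_{ij}=o_j+\sum_{h\in D_j}Y_{ih}$ satisfy
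\[
\sum_i\Bigl(\max_jV_{ij}-\frac1n\sum_jV_{ij}\Bigr)\ge\beta n\sqrt{L\ln n}.
\]
\end{lemma}

\begin{proof}
We use the standard lower bound on binomial tails. For an absolute constant $C\ge2$, a sum of $k$ independent uniform $\pm\frac12$ variables is at least $y$ with probability at least $C^{-1}e^{-Cy^2/k}$, whenever $0\le y\le k/C$. Put $G=\sqrt{L\ln n}/(10C)$, so $G\le L/(10C)$.

Let $\lfloor n/3\rfloor$ rows of $Y$ be all ones and $\lfloor n/3\rfloor$ rows be all twos. Fill the other rows with independent uniform entries. For a random row $i$ and a set $D$ of columns, let $Z_i(D)=\sum_{h\in D}(Y_{ih}-\frac32)$. If $|D|\ge L/2$, the tail bound gives
\[
\Pr[Z_i(D)\ge5G]\ge C^{-1}n^{-1/(2C)}\ge n^{-1/2}.
\]

Fix a partition and a set $J$ of at least $n/2$ indices with $|D_j|\ge L/2$ for all $j\in J$. A random row \emph{misses} if $Z_i(D_j)<5G$ for all $j\in J$. This has probability at most $e^{-\sqrt n/2}$, independently across rows. So at least $n/6$ rows miss with probability at most $2^ne^{-n^{3/2}/12}$. There are at most $n^{nL}2^n=e^{o(n^{3/2})}$ choices of the partition and $J$. By a union bound and Hoeffding's inequality, we can therefore fix $Y$ so that fewer than $n/6$ rows miss for every choice, and every random row has $Z_i(\{1,\dots,nL\})\le nG$.

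Now fix any partition and offsets. Call the $i$th summand in the lemma the \emph{gap} of row $i$; gaps are nonnegative. The constant rows have values $p_j=o_j+|D_j|$ and $q_j=o_j+2|D_j|$, whose averages satisfy $\bar q-\bar p=L$. If either kind of row has gap at least $G$, the total gap is at least $nG/6$.

Otherwise, the numbers $\bar p+G-p_j$ are nonnegative with average $G$, so at most $n/4$ of them exceed $4G$. The same holds for $q$. Thus there is a set $J$ of at least $n/2$ indices with
\[
p_j-\bar p\in[-3G,G],\qquad q_j-\bar q\in[-3G,G].
\]
For $j\in J$ we have $|D_j|=q_j-p_j\ge L-4G\ge L/2$. Hence at least $n/6$ random rows do not miss. A random row has $V_{ij}=(p_j+q_j)/2+Z_i(D_j)$, so its average is at most $(\bar p+\bar q)/2+G$. If it does not miss, its maximum is at least $(\bar p+\bar q)/2+2G$. The total gap is again at least $nG/6$, and we may take $\beta=1/(60C)$. \qed
\end{proof}

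\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Consider an ex-post EF$c$ exchange mechanism with score $s$ and rate $\alpha\le2$.

\emph{Instance construction.}
Take $\rho$ from Lemma~\ref{lem:scale}, and write $a_y=a_y(\rho)$. Let $L=\lfloor(\beta\ell/10)^2\ln n\rfloor$. For large $n$, the assumptions on $m$ give $\ln n\le L\le n^{0.45}$. Take $Y$ from Lemma~\ref{lem:matrix}. Draw $w$ as above, and independently draw distinct goods $g_1,\dots,g_{nL}$ uniformly at random. The valuation $v_i$ equals $w$, except that the value of each $g_h$ is overwritten by $Y_{ih}$. We bound
\[
\Delta=\sum_iv_i\cdot(x_i-\one/n)
\]
from both sides.

\emph{Lower bound from fairness.}
All values are at most $2$, so every outcome satisfies $v_i(X_i)\ge\max_jv_i(X_j)-2c$. Apply Lemma~\ref{lem:matrix} with $D_j=\{h:g_h\in X_j\}$ and with $o_j$ equal to the common value of the rest of $X_j$. Averaging over the mechanism's lottery shows that every constructed profile has
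\begin{equation}\label{eq:fair}
\Delta\ge\beta n\sqrt{L\ln n}-2cn .
\end{equation}

\emph{Upper bound from properness.}
Fix $i$ and $h$. If only $g_h$ were overwritten, its expected score would be $a_{Y_{ih}}$. Overwrite the other goods one at a time. At each step, condition on the goods chosen so far. The remaining $m'\ge m/2$ entries are independent. Overwriting a uniformly random one by $y$ gives a law with density $Q/\E Q$ relative to the old law, where $Q\sim\mathrm{Bin}(m',\rho/2)$ counts the entries equal to $y$. The total variation distance is
\[
\tfrac12\,\E\bigl|Q/\E Q-1\bigr|\le\tfrac12(\E Q)^{-1/2}\le(\rho m)^{-1/2}\le m^{-1/4}.
\]
There are fewer than $n^2$ steps, and $n^2m^{-1/4}\le1/n\le1/\ell$. Since scores lie in $[0,1]$,
\begin{equation}\label{eq:hidden}
\bigl|\E[s_{g_h}(v_i)]-a_{Y_{ih}}\bigr|\le1/\ell .
\end{equation}

Let $\bar v$ be the average valuation and $\bar Y_h$ the average of column $h$. By~\eqref{eq:exchange},
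\[
\Delta=\frac\alpha n\sum_i(v_i-\bar v)\cdot s_i
=\frac\alpha n\sum_{h=1}^{nL}\sum_i(Y_{ih}-\bar Y_h)\,s_{g_h}(v_i).
\]
For each $h$,
\[
\sum_i(Y_{ih}-\bar Y_h)\,a_{Y_{ih}}=(a_2-a_1)\sum_i(Y_{ih}-\bar Y_h)^2\le\frac6\ell\cdot\frac n4 .
\]
Together with~\eqref{eq:hidden} and $\alpha\le2$, this gives $\E\Delta\le5nL/\ell$.

\emph{Combining the bounds.}
By~\eqref{eq:fair} and the choice of $L$,
\[
2c\ge\beta\sqrt{L\ln n}-\frac{5L}\ell\ge\frac\beta2\sqrt{L\ln n}=\Omega(\log n\log m).
\]
For equal division and $m\ge n^2$, take instead $L=\lfloor n^{0.45}\rfloor$ and $w=0$. Then $\Delta=0$, and~\eqref{eq:fair} gives $c=\Omega(n^{1/5})$. \qed
\end{proof}

\section{Proofs for Harmonic Exchange}\label{app:round}

\subsection*{Proof of Lemma~\ref{lem:round}}

\begin{proof}
We move a fractional allocation $y$, initially $x$, by random steps of mean zero. A coordinate $e\in N\times M$ is \emph{live} if $0<y_e<1$, and only live coordinates move. Let $f$ be their number. A good with a live coordinate has at least two, so keeping every good fully allocated imposes at most $f/2$ linear equations on a step. We regard a test $(j,a)$ as a vector on $N\times M$ that vanishes outside row $j$.

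\emph{Stage 1: reducing the number of live coordinates.}
While $f>4R$, we have $f/2+2R<f$. Hence some nonzero direction on the live coordinates keeps every good fully allocated and preserves both $a\cdot y$ and $\sum_ea_e^2y_e$ for all tests $a$. Move along this line to one of the two points where it leaves the cube, choosing the probabilities so that the step has mean zero. Each step reduces $f$.

Let $y^0$ be the resulting point. It agrees with $x$ on all tests, and at most $4R$ coordinates change afterwards. This proves~(a).

\emph{Stage 2: phases and blocks.}
This stage runs while $f\ge8$ and is divided into phases. At the start of a phase, set $f_0=f$. List each agent's live coordinates in its ordering, and cut the list into consecutive \emph{blocks} of exactly $16$, leaving at most $15$ coordinates at the end. Every step in the phase preserves the sum of each block. The phase ends when $f\le f_0/2$ or $f<8$. During the phase there are thus at most $f_0/16\le f/8$ blocks.

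\emph{The potential.}
Add the negative of each test, obtaining at most $2R$ tests. Define
\[
F_a(y)=\eta\,a\cdot(y-y^0)+64\eta^2\sum_ea_e^2\bigl(y_e(1-y_e)-y^0_e(1-y^0_e)\bigr),
\qquad
\Phi(y)=\sum_a\exp F_a(y).
\]
Initially $\Phi\le2R$. We choose steps that never increase $\Phi$. At the current point, put
\[
\omega_a=\exp F_a(y),\qquad
b_{a,e}=a_e+64\eta\,a_e^2(1-2y_e),\qquad
D_e=\sum_a\omega_aa_e^2 .
\]
Since $64\eta\le1$, we have $|b_{a,e}|\le2|a_e|$.

\emph{Choosing a direction.}
Let $V$ be the space of vectors $z$ on the live coordinates that have sum zero on every good and every block, and satisfy $\sum_a\omega_a\,b_a\cdot z=0$. Then $\dim V\ge f-f/2-f/8-1\ge f/4$. We claim that some nonzero $z\in V$ satisfies
\begin{equation}\label{eq:direction}
\sum_a\omega_a(b_a\cdot z)^2\le16\sum_eD_ez_e^2 .
\end{equation}
If $D_e=0$, then $b_{a,e}=0$ for all $a$. So if the right-hand side vanishes for some nonzero $z\in V$, the left-hand side does too. Otherwise, take a basis $z^1,z^2,\dots$ of $V$ that is orthonormal for the inner product $\sum_eD_ez_ez'_e$. Bessel's inequality gives
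\[
\sum_h\sum_a\omega_a(b_a\cdot z^h)^2
\le\sum_{e\text{ live},\,D_e>0}\frac{\sum_a\omega_ab_{a,e}^2}{D_e}\le4f .
\]
The basis has at least $f/4$ vectors, so one of them satisfies~\eqref{eq:direction}.

\emph{Taking a step.}
Scale $z$ so that $\sum_e|z_e|=1$. Let $\delta$ be the largest number in $(0,1]$ for which both $y\pm\delta z$ lie in the cube, and move to one of these two points by a fair coin. Then $F_a$ changes by $p_a-q_a$, where
\[
p_a=\pm\eta\delta\,b_a\cdot z,\qquad q_a=64\eta^2\delta^2\sum_ea_e^2z_e^2 .
\]
We have $|p_a|\le1/32$ and $0\le q_a\le1$. Hence
\[
\exp(p_a-q_a)\le\exp(p_a)\,(1-q_a/2)\le1+p_a+p_a^2-q_a/4 .
\]
Since $z\in V$, we have $\sum_a\omega_ap_a=0$. By~\eqref{eq:direction}, $\sum_a\omega_ap_a^2\le\sum_a\omega_aq_a/4$. Thus $\Phi$ does not increase, whichever sign is drawn.

\emph{Termination.}
A step with $\delta=1$ raises $\|y\|^2$ in expectation by $\|z\|^2\ge1/(4R)$, and no step lowers it in expectation. Its total increase is at most $4R$, so there are at most $16R^2$ such steps in expectation. A step with $\delta<1$ reduces $f$ with probability at least $1/2$, so there are at most $8R$ such steps in expectation. Stage~2 therefore ends almost surely.

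\emph{Stage 3: the last goods.}
Now $f\le7$, so at most three goods are fractional. Assign each of them at random according to $y$. This changes $a\cdot y$ by at most $3$ for every test $a$. The whole process is a bounded martingale, so the final allocation $X$ has marginals $x$.

\emph{The error bounds.}
At the end of Stage~2, every signed test has $F_a(y)\le\ln(2R)$. Hence
\[
a\cdot(y-y^0)\le\frac{\ln(2R)}\eta+64\eta\sum_ea_e^2y_e^0 .
\]
Stage~1 preserved both $a\cdot y$ and $\sum_ea_e^2y_e$. Adding the change in Stage~3 proves~(b).

For~(c), consider a prefix of agent $j$'s ordering. Its live coordinates at the start of a phase consist of whole blocks and at most $15$ others. Its sum therefore changes by at most $15$ in that phase. Each phase begins with $f\ge8$, the first begins with $f\le4R$, and $f$ at least halves between consecutive beginnings. So there are at most $\log_2(4R)-2$ phases. A nonincreasing vector with entries in $[0,1]$ is a nonnegative combination of prefix indicators with total weight at most one. A test of this form thus has error at most $15(\log_2(4R)-2)+3\le P$. \qed
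\end{proof}

\end{document}
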